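\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[lemma]

\newcommand{\Pq}{\mathbf{P}^4}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\heading}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\nopagebreak}

\begin{document}

\begin{center}
{\Large\bf On the Hodge index theorem and smooth surfaces\\[3pt]
on hyperquartics with isolated singularities.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\heading{Introduction}

By a theorem of Ellingsrud and Peskine ([EP]), the smooth surfaces of $\Pq$
which are not of general type have bounded degree. Their argument reduces the
question to surfaces contained in a hypersurface of small degree, so one wants
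good bounds in that situation. Cubics were studied by Aure ([A]), when the
singularities are isolated, and by Koelblen ([K]) in general. For quartics with
isolated singularities, Ellia and Franco ([EF]) obtained $d\le 23$ if $p_g=0$,
and $d\le 27$ if $h^0(\omega_S(-1))=0$. This note gives a short proof of their
theorem, which also lowers the first bound by one:

\begin{maintheorem}
Suppose that a quartic hypersurface $\Sigma\subset\Pq$ with at most isolated
singularities contains a smooth surface $S$ of degree $d$.

\noindent (i) The vanishing $p_g=0$ implies $d\le 22$.

\noindent (ii) The vanishing $h^0(\omega_S(-1))=0$ implies $d\le 27$.
\end{maintheorem}

The proof in [EF] compares two estimates for $h^2(\cI_S(\lfloor d/4\rfloor))$.
It uses numerical characters, results on Halphen's gaps and liaison, and it
treats separately the arithmetically Cohen--Macaulay surfaces and each residue
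of $d$ modulo $4$. Here we only compute intersection numbers. The cones over $S$
give a nef divisor on the blow-up of $\Pq$ along $S$ (Lemma~\ref{cones}). One
application of the Hodge index inequality to this divisor, on the strict
transform of $\Sigma$, bounds $\chi(\cO_S)$ from below
(Proposition~\ref{main}). The theorem follows by substituting $d=23$ and $d=28$.

The idea of bounding $\chi(\cO_S)$ from below by a cubic polynomial in $d$ comes
from [EP]. Explicit bounds, obtained from the ideal of the hyperplane section,
are in [BF], [BC] and [DS]. Lemma~\ref{cones} is Mumford's ([M]), and
Lemma~\ref{mu} is the ``Jacobi formula'' of [A] with the estimate used in [EF];
we include proofs of both. Closest in spirit to our argument is [EFG], where the
positivity of the twisted normal bundle and the Hodge index theorem bound the
sectional genus of threefolds in $\mathbf{P}^5$ from below. The log-concavity of
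the degrees of a blow-up is also a known tool (see [Hu], [Al]). What we add is
its application to the strict transform of $\Sigma$, which replaces all the
work on space curves.

\heading{Generalities}

The ground field is algebraically closed of characteristic zero. Let
$S\subset\Pq$ be a smooth surface of degree $d$, with hyperplane class $H$,
canonical class $K$ and normal bundle $N$. Set $\chi=\chi(\cO_S)$. We use four
classical facts.

\medskip
\noindent{\it The double point formula} ([H], Appendix A, 4.1.3). One has
$c_1(N)=K+5H$, $c_2(N)=d^2$ and
\begin{equation}\label{dpf}
2K^2=d^2-10d-5HK+12\chi .
\end{equation}

\noindent{\it Intersection numbers of the blow-up} ([F], Cor.~4.2.2). Let $W$ be
the blow-up of $\Pq$ along $S$, $E$ the exceptional divisor and $L$ the
pull-back of a hyperplane. Since the Segre class of $S$ is $c(N)^{-1}$,
\begin{equation}\label{blowup}
\begin{gathered}
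L^4=1,\qquad L^3E=0,\qquad L^2E^2=-d,\\
LE^3=-(HK+5d),\qquad E^4=d^2-(K+5H)^2 .
\end{gathered}
\end{equation}

\noindent{\it The Hodge index inequality} (Khovanskii--Teissier; see [L],
\S1.6). If $L$ and $A$ are nef Cartier divisors on an integral projective
threefold, possibly singular, then
\begin{equation}\label{hodge}
(L^2A)(A^3)\le (LA^2)^2 .
\end{equation}

\noindent{\it Severi's theorem} ([S]). The only smooth surface in $\Pq$ which is
not linearly normal is the projected Veronese surface, of degree $4$. In
particular $h^0(\cO_S(1))\le5$ if $d>4$.

\begin{lemma}\label{cones}
The sheaf $\cI_S(d)$ is globally generated. Hence the divisor $A=dL-E$ is nef
on $W$.
\end{lemma}

\begin{proof}
Fix $x\in\Pq$ and let $J$ be the closure of the union of the lines joining $x$
to the points of $S\setminus\{x\}$. Then $\dim J\le3$, and if $x\in S$ then $J$
contains the tangent plane $T_xS$. For $p\notin J$, the cone $C_p$ over $S$ with
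vertex $p$ is a hypersurface of degree at most $d$.

If $x\notin S$, then $x\notin C_p$. If $x\in S$, the line $px$ meets $S$ only in
the reduced point $x$. So $C_p$ is smooth at $x$, with tangent hyperplane spanned
by $p$ and $T_xS$, and the equations of two general such cones generate $\cI_S$
at $x$.
\end{proof}

\heading{Surfaces on a quartic with finitely many singular points.}

From now on $S$ is contained in a quartic $\Sigma=\{f=0\}$ with at most isolated
singularities. Such a quartic is integral, and it is smooth at the general point
of $S$. Set
\begin{equation}\label{defmu}
\mu:=c_2(N^*(4))=d^2-4H(K+5H)+16d=d^2-4d-4HK .
\end{equation}

\begin{lemma}\label{mu}
We have $0\le\mu\le81$.
\end{lemma}

\begin{proof}
The form $f$ gives a section of $(\cI_S/\cI_S^2)(4)=N^*(4)$. Under the
inclusions of subbundles
$N^*(4)\subset\Omega_{\Pq}(4)|_S\subset\cO_S(3)^{\oplus5}$, the components of
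this section are the partial derivatives of $f$. Its zero scheme $Z$ is
therefore cut out on $S$ by these five cubics. Their common zero locus in $\Pq$
is the finite set $\mathrm{Sing}(\Sigma)$. So $Z$ is finite, and its length is
$\mu$. Moreover four general linear combinations of the five cubics define a
finite subscheme of $\Pq$, which has length $3^4$ and contains $Z$.
\end{proof}

\begin{proposition}\label{main}
The Euler characteristic of $S$ satisfies
\[
96\chi\ \ge\ d^3-6d^2+56d-(6d-14)\mu-\frac{\mu^2}{3d}.
\]
\end{proposition}

\begin{proof}
The strict transform $V\subset W$ of $\Sigma$ is an integral threefold of class
$4L-E$. All the triple products below are taken on $V$. By \eqref{blowup} and
\eqref{defmu},
\begin{gather*}
L^3=4,\qquad L^2E=d,\qquad LE^2=HK+d=\frac{d^2-\mu}{4},\\
E^3=K^2+6HK+5d-d^2 .
\end{gather*}
Eliminating $HK$ by \eqref{defmu}, and then $K^2$ by \eqref{dpf}, we find
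\begin{equation}\label{E3}
16E^3=16K^2+8d^2-16d-24\mu=96\chi+6d^2-56d-14\mu .
\end{equation}
The divisor $A=dL-E$ satisfies
\[
L^2A=3d,\qquad LA^2=\frac{9d^2-\mu}{4},\qquad A^3=\frac{7d^3-3d\mu}{4}-E^3 .
\]
Both $L$ and $A$ are nef (Lemma~\ref{cones}), so \eqref{hodge} gives
$16A^3\le(9d^2-\mu)^2/(3d)$. In other words,
\begin{equation}\label{key}
16E^3\ \ge\ 28d^3-12d\mu-\frac{(9d^2-\mu)^2}{3d}
\ =\ d^3-6d\mu-\frac{\mu^2}{3d}.
\end{equation}
The proposition follows from \eqref{E3} and \eqref{key}.
\end{proof}

\begin{remark}
Geometrically, \eqref{key} is the Hodge index theorem on the surface linked to
$S$ by $\Sigma$ and a general hypersurface of degree $d$ through $S$. Equality
holds for complete intersections of type $(4,b)$, where $\mu=0$ and
$3\chi=2b^3-3b^2+7b$. It also holds for a plane, where $\mu=9$ and $\chi=1$.
\end{remark}

\heading{Conclusion.}

\begin{theorem}\label{thm}
Let $S$ be a smooth surface of degree $d$ contained in a quartic of $\Pq$ with
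at most isolated singularities.

\noindent (i) The vanishing $p_g=0$ implies $d\le 22$.

\noindent (ii) The vanishing $h^0(\omega_S(-1))=0$ implies $d\le 27$.
\end{theorem}

\begin{proof}
(i) Assume $d\ge23$. Since $p_g=0$, we have $\chi\le1$. The bound of
Proposition~\ref{main} decreases with $\mu\ge0$, so by Lemma~\ref{mu} we may
replace $\mu$ by $81$:
\[
96\ \ge\ d^3-6d^2-430d+1134-\frac{2187}{d}.
\]
The right-hand side is increasing for $d\ge23$. Its value at $d=23$ is
$237-\frac{2187}{23}>141$, a contradiction.

(ii) Assume $d\ge28$. By Serre duality $h^2(\cO_S(1))=0$, so Severi's theorem
gives $\chi(\cO_S(1))\le h^0(\cO_S(1))\le5$. By Riemann--Roch and
\eqref{defmu},
\[
\chi(\cO_S(1))=\chi+\frac{d-HK}{2}=\chi+d-\frac{d^2-\mu}{8}.
\]
Hence Proposition~\ref{main} yields
\[
480\ \ge\ 96\chi(\cO_S(1))\ \ge\ d^3-18d^2+152d-(6d-26)\mu-\frac{\mu^2}{3d}.
\]
Again we may replace $\mu$ by $81$:
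\[
480\ \ge\ d^3-18d^2-334d+2106-\frac{2187}{d}.
\]
The right-hand side is increasing for $d\ge28$. Its value at $d=28$ is
$594-\frac{2187}{28}>515$, a contradiction.
\end{proof}

Part (i) applies to rational surfaces. Part (ii) applies to every surface not
of general type, because a nonzero section of $\omega_S(-1)$ makes $K$ big. For
these surfaces the same computation gives a little more:

\begin{corollary}
With $S$ as in Theorem~\ref{thm}, one has $d\le22$ when $S$ is rational, and
$d\le24$ when $S$ is not of general type.
\end{corollary}

\begin{proof}
Only the second bound remains to be proved. By the classification of surfaces,
$K^2\le9$ if $S$ is not of general type. Assume $d\ge25$. From \eqref{E3},
\eqref{key} and Lemma~\ref{mu},
\begin{align*}
144\ \ge\ 16K^2\ &\ge\ d^3-8d^2+16d-(6d-24)\mu-\frac{\mu^2}{3d}\\
&\ge\ d^3-8d^2-470d+1944-\frac{2187}{d}.
\end{align*}
The last expression is increasing for $d\ge25$. Its value at $d=25$ is
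$819-\frac{2187}{25}>731$, a contradiction.
\end{proof}

\begin{remark}
For comparison, generic initial ideals give $d\le25$ for a surface not of
general type on a quartic, provided its general hyperplane section has at most
$3d/4$ sporadic zeros ([BC], proof of Lemma 6).
\end{remark}

\heading{References}

\begin{description}
\item[{[Al]}] Aluffi, P.: {\it Tensored Segre classes}. arXiv:1605.09393.
\item[{[A]}] Aure, A.: {\it The smooth surfaces on cubic hypersurfaces in $\Pq$
with isolated singularities}. Math. Scand. {\bf 67}, 215--222 (1990).
\item[{[BC]}] Braun, R., Cook, M.: {\it A smooth surface in $\Pq$ not of general
type has degree at most 66}. arXiv:alg-geom/9701001.
\item[{[BF]}] Braun, R., Fl{\o}ystad, G.: {\it A bound for the degree of smooth
surfaces in $\Pq$ not of general type}. Compositio Math. {\bf 93}, 211--229
(1994).
\item[{[DS]}] Decker, W., Schreyer, F.-O.: {\it Non-general type surfaces in
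$\Pq$: some remarks on bounds and constructions}. J. Symbolic Comput. {\bf 29},
545--582 (2000).
\item[{[EF]}] Ellia, Ph., Franco, D.: {\it On smooth surfaces in projective
four-space lying on quartic hypersurfaces with isolated singularities}.
arXiv:math/9905082.
\item[{[EFG]}] Ellia, Ph., Franco, D., Gruson, L.: {\it Smooth divisors of
projective hypersurfaces}. arXiv:math/0507409.
\item[{[EP]}] Ellingsrud, G., Peskine, Ch.: {\it Sur les surfaces lisses de
$\Pq$}. Invent. Math. {\bf 95}, 1--11 (1989).
\item[{[F]}] Fulton, W.: {\it Intersection Theory}. Springer (1984).
\item[{[H]}] Hartshorne, R.: {\it Algebraic Geometry}. Springer (1977).
\item[{[Hu]}] Huh, J.: {\it Milnor numbers of projective hypersurfaces and the
chromatic polynomial of graphs}. J. Amer. Math. Soc. {\bf 25}, 907--927 (2012).
\item[{[K]}] Koelblen, L.: {\it Surfaces de $\Pq$ trac\'ees sur une hypersurface
cubique}. J. Reine Angew. Math. {\bf 433}, 113--141 (1992).
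\item[{[L]}] Lazarsfeld, R.: {\it Positivity in Algebraic Geometry I}. Springer
(2004).
\item[{[M]}] Mumford, D.: {\it Varieties defined by quadratic equations}, in
Questions on Algebraic Varieties (C.I.M.E., Varenna 1969), 29--100, Cremonese
(1970).
\item[{[S]}] Severi, F.: {\it Intorno ai punti doppi impropri di una superficie
generale dello spazio a quattro dimensioni, e a' suoi punti tripli apparenti}.
Rend. Circ. Mat. Palermo {\bf 15}, 33--51 (1901).
\end{description}

\end{document}
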